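\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
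\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\XXX}{\mathsf{X}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\wdim}{w.gl.dim}
\DeclareMathOperator{\moduleCategory}{\mathsf{mod}}
\renewcommand{\mod}{\moduleCategory}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Lex}{\mathsf{Lex}}
\DeclareMathOperator{\Prod}{\mathsf{Prod}}
\DeclareMathOperator{\fp}{\mathsf{fp}}
\newcommand{\fpi}{\fp_\infty}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\begin{document}
\title[Cotilting realizations of exact categories]{Cotilting realizations of exact categories without projectives or injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

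\begin{abstract}
Enomoto characterized the exact categories attached to $n$-cotilting subcategories by enough projectives, enough injectives and higher kernels. We drop the first two conditions and replace the third by a weaker, self-dual one. For $n\geq2$ it says that the underlying additive category has weak global dimension at most $n$. The idempotent complete exact categories satisfying it correspond to the finitary $n$-cotilting subcategories of Grothendieck categories. We determine when such a subcategory comes from a single cotilting object, and we classify the $n$-cotilting modules over any ring which are elementary cogenerators. An example over a finite-dimensional algebra shows that cotilting modules alone do not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many exact categories in representation theory are $\Ext$-orthogonal categories of cotilting modules, and one would like to recognize them from the inside. Extending a theorem of Kalck, Iyama, Wemyss and Yang on Frobenius categories \cite{KIWY}, Enomoto proved in \cite[Theorem 4.11]{En} that the following are equivalent for a skeletally small exact category $\EE$ and an integer $n\geq0$.
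\begin{enumerate}
\item[(E1)] $\EE$ is idempotent complete, with enough projectives, enough injectives and $(n-1)$-kernels.
\item[(E2)] $\EE$ is exact equivalent to $\XXX_\WW={}^\perp\WW$, where $\WW$ is an $n$-cotilting subcategory of $\mod\CC$ and $\CC$ is an additive category with weak kernels.
\end{enumerate}
These conditions exclude basic examples. Vector bundles on $\mathbb P^3$ form an exact category with no nonzero projectives, no nonzero injectives and no weak kernels (Example \ref{vect}). The aim of this paper is a version of the theorem which needs none of the three.

We make two changes. First, $\WW$ is allowed to consist of large objects of a Grothendieck category $\GG$. We call $\WW$ \emph{finitary} if $\XXX_\WW$ is the class of direct limits of objects of $\XXX_\WW\cap\fpi\GG$, where $\fpi\GG$ denotes the objects of type $\mathrm{FP}_\infty$. Second, we interchange two quantifiers in the definition of higher kernels. An $(n-1)$-kernel of a morphism receives a map from every complex ending in that morphism. We let it depend on the complex, and speak of \emph{local $(n-1)$-kernels} (Definition \ref{local}).

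\begin{theoremi}[=Theorem \ref{main}]\label{A}
For a skeletally small exact category $\EE$ and $n\geq0$, the following are equivalent.
\begin{enumerate}
\item $\EE$ is idempotent complete and has local $(n-1)$-kernels.
\item $\EE$ is exact equivalent to $\XXX_\WW\cap\fpi\GG$ for a finitary $n$-cotilting subcategory $\WW$ of a Grothendieck category $\GG$.
\item $\EE^\op$ satisfies {\upshape(1)}.
\end{enumerate}
The pair $(\GG,\WW)$ is unique up to equivalence. For $n\geq2$, these conditions hold if and only if $\EE$ is idempotent complete and its underlying additive category has weak global dimension at most $n$.
\end{theoremi}

In particular, for $n\geq2$ the existence of a realization does not depend on the exact structure. The hypotheses which have been removed come back as properties of $(\GG,\WW)$.

\begin{theoremi}[=Theorem \ref{dict}]\label{B}
In the situation of Theorem \ref{A}, the following hold.
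\begin{enumerate}
\item $\EE$ has enough projectives if and only if $\GG\simeq\Mod\CC$ for some $\CC$.
\item $\EE$ has enough injectives if and only if $\EE=\XXX_\VV$ for an $n$-cotilting subcategory $\VV$ of $\fpi\GG$.
\item $\EE$ has $\Ext$-kernels if and only if $\GG$ is locally coherent.
\item $\EE$ has $\Ext$-cokernels if and only if $\WW=\Prod U$ for an object $U$.
\item $\EE$ has $(n-1)$-cokernels if and only if $\XXX_\WW$ is closed under products.
\end{enumerate}
\end{theoremi}

Parts (1)--(3) give back the implication (E1) $\Rightarrow$ (E2). Part (4) is an analogue for exact categories of Chase's theorem \cite{Ch}. For module categories we can also identify the finitary condition with a familiar one.

\begin{theoremi}[=Theorem \ref{elem}]\label{C}
Let $\CC$ be a skeletally small additive category, or a ring. An $n$-cotilting $\CC$-module is finitary if and only if it is an elementary cogenerator. Up to equivalence, such modules correspond bijectively to the resolving subcategories of $\mod\CC$ with $(n-1)$-cokernels.
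\end{theoremi}

The most obvious guess for Enomoto's theorem without enough injectives is that (E2) survives with a large cotilting \emph{module}. For $n\leq1$ over noetherian rings this is true by \cite{BK}. It is false for every $n\geq2$. So one has to use subcategories, as in Theorem \ref{A}, or cokernels, as in Theorem \ref{C}.

\begin{theoremi}[=Theorem \ref{counter}]\label{D}
Over every field there is a Hom-finite idempotent complete exact category, with a projective generator and with kernels, which is not exact equivalent to ${}^\perp U\cap\mod\Gamma$ for any ring $\Gamma$ and any cotilting $\Gamma$-module $U$.
\end{theoremi}

Let us compare these results with earlier work. Exact categories without projectives were realized as resolving subcategories by Rump \cite{Ru1,Ru2}, Fiorot \cite{Fi}, and Lawson, Letz and Sauter \cite{LLS}. The ambient category is abelian in the presence of a suitable kind of kernel, and Theorem \ref{B}(3) belongs to this circle of results. Positselski \cite{Po} showed that left exact functors on $\EE$ form a category locally of type $\mathrm{FP}_\infty$ which induces the exact structure on ind-objects. Direct limit closures of resolving subcategories of modules, and their relation to cotorsion pairs and cotilting, were studied in \cite{KS,AT}. Exact structures on categories with weak cokernels were related to purity in \cite{Sc}. The case $n=1$ of Theorem \ref{C} is essentially due to Parra, Saor\'in and Virili \cite{PSV}, who build on Laking \cite{La}. To our knowledge, the criterion of Theorem \ref{A}, Theorem \ref{B}(4), Theorem \ref{C} for $n\geq2$, and Theorem \ref{D} are new.

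Section 2 prepares the category of left exact functors. Theorem \ref{A} is proved in Section 3 and Theorem \ref{B} in Section 4. Section 5 contains Theorems \ref{C} and \ref{D}.

\subsection{Notation and conventions}
\emph{The categories denoted by $\EE$, $\CC$ and $\MM$ are skeletally small and additive.} Subcategories are full and closed under isomorphisms. We write $\Mod\CC$ for the category of right $\CC$-modules. As in \cite{En}, $\mod\CC$ consists of the modules which have a resolution by finitely generated projectives. The supremum of the flat dimensions of $\CC$-modules is denoted by $\wdim\CC$. It can be computed with $\operatorname{Tor}$, so $\wdim\CC=\wdim\CC^\op$.

Let $\GG$ be a Grothendieck category. We write $\fp\GG$ for its finitely presented objects. We write $\fpi\GG$ for the objects $X$ such that $\Ext^i_\GG(X,-)$ preserves direct limits for all $i\geq0$. By the five lemma $\fpi\GG$ is thick, and it is classical that $\fpi(\Mod\CC)=\mod\CC$. For $\XX\subset\GG$, the classes ${}^\perp\XX$ and $\XX^\perp$ are defined by the vanishing of $\Ext^{>0}_\GG$. The class $\widehat\XX^n$ consists of the objects $M$ with an exact sequence $0\to X_n\to\cdots\to X_0\to M\to0$, where $X_i\in\XX$. We denote by $\varinjlim\XX$ the class of direct limits of objects of $\XX$, and by $\Prod U$ the class of summands of products of copies of $U$.

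A subcategory of an exact category is \emph{resolving} if it is closed under extensions, summands and kernels of deflations, and every object receives a deflation from one of its objects.

\section{Exact categories and left exact functors}
In this section \emph{$\EE$ is an idempotent complete exact category}. We identify $X\in\EE$ with $\EE(-,X)$, and elements of $M(X)$ with morphisms $X\to M$.

\subsection{The Gabriel--Quillen embedding}
Let $\Lex\EE\subset\Mod\EE$ consist of the functors sending conflations to left exact sequences. We use the following facts, see \cite[Appendix A]{Ke} and \cite[Appendix A]{Bu}.
\begin{enumerate}
\item[(L1)] $\Lex\EE$ is a Grothendieck category, and the inclusion into $\Mod\EE$ has an exact left adjoint. Its kernel consists of the modules $F$ such that every $X\to F$ with $X\in\EE$ is killed by a deflation $X'\defl X$. Thus $M\to N$ is an epimorphism in $\Lex\EE$ if and only if every $X\to N$ with $X\in\EE$ lifts to $M$ after composition with a deflation.
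\item[(L2)] $\EE$ is an extension-closed subcategory of $\Lex\EE$, with the induced exact structure. By (L1) and \cite[Proposition 7.6]{Bu}, it is closed under kernels of epimorphisms.
\item[(L3)] Kernels, products, coproducts and direct limits in $\Lex\EE$ are those of $\Mod\EE$. The objects of $\EE$ are finitely presented and generate $\Lex\EE$.
\end{enumerate}
These properties determine $\Lex\EE$.

\begin{lemma}\label{recog}
Let $\GG$ be a Grothendieck category. Suppose that $\EE\subset\fp\GG$ generates $\GG$ and is closed under extensions, summands and kernels of epimorphisms. Then $M\mapsto\GG(-,M)|_\EE$ is an equivalence $\GG\simeq\Lex\EE$.
\end{lemma}
\begin{proof}
By the Gabriel--Popescu theorem \cite{Mi}, this functor $\GG\to\Mod\EE$ is fully faithful and has an exact left adjoint $L$, which is the identity on $\EE$. Its essential image is determined by the kernel of $L$. So it suffices to show that this kernel is the one in (L1).

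We have $LF=0$ if and only if $L$ kills every cyclic submodule $\EE(-,X)/J$ of $F$. This means that the morphisms in $J$ are jointly epimorphic onto $X$. As $X$ is finitely generated, it is equivalent that $J$ contains an epimorphism $X'\to X$ with $X'\in\EE$, that is, a deflation.
\end{proof}

\subsection{Flat functors and approximations}
We put
\[
\GG:=\Lex\EE,\qquad\XX:=\varinjlim\EE,\qquad\WW_\EE:=\XX\cap\XX^\perp .
\]
Then $\XX$ is the class of flat $\EE$-modules \cite{OR}, \cite[Section 1]{CB}. It is closed under direct limits, coproducts and summands, and $\XX\cap\fp\GG=\EE$. We shall often use the equational criterion. An $\EE$-module $M$ is flat if and only if the following holds.
\begin{enumerate}
\item[(F)] For $f\colon Y\to X$ in $\EE$ and $x\colon X\to M$ with $xf=0$, the morphism $x$ factors through some $g\colon X\to Z$ in $\EE$ with $gf=0$.
\end{enumerate}
The next proposition is essentially known \cite{Po}. We include a proof.

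\begin{proposition}\label{resolving}
We have $\EE\subset\fpi\GG$, and $\XX$ is resolving in $\GG$.
\end{proposition}
\begin{proof}
Call $N\in\GG$ \emph{exact} if it sends conflations to short exact sequences. Injective objects are exact, and so are direct limits of exact objects. We claim that $\Ext^{>0}(\EE,N)=0$ for exact $N$. By (L1), a class in $\Ext^1(X,N)$ with $X\in\EE$ is a pushout of a conflation $X''\infl X'\defl X$ along some $X''\to N$. This morphism extends to $X'$, so the class is zero. Now embed $N$ in an injective object $I$. Then $0\to N\to I\to I/N\to0$ is exact in $\Mod\EE$, so $I/N$ is exact by the $3\times3$ lemma. The claim follows by dimension shifting.

Every direct system embeds in a direct system of injective objects, whose limit is exact. Hence induction on $i$ shows that $\Ext^i(X,-)$ preserves direct limits for $X\in\EE$.

The class $\XX$ is generating and closed under summands. Let $0\to A\to B\to C\to0$ be exact in $\GG$.

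Suppose that $A,C\in\XX$. Pulling back along a direct system in $\EE$ with limit $C$, we may assume $C\in\EE$ when proving $B\in\XX$. Write $A=\varinjlim A_j$ with $A_j\in\EE$. Since $C\in\fpi\GG$, our extension comes from an extension of $C$ by some $A_j$. So $B$ is a direct limit of extensions of $C$ by objects $A_{j'}$, and these lie in $\EE$.

Suppose that $B,C\in\XX$. We check (F) for $x\colon X\to A$ and $f$ with $xf=0$. Write $X\to A\to B$ as $bg$, where $g\colon X\to Z$ is in $\EE$ and $gf=0$. The composite $Z\to B\to C$ kills $g$, so it equals $ch$ with $h\colon Z\to Z'$ in $\EE$ and $hg=0$. Choose a deflation $d\colon Z''\defl Z'$ and a lift $b'\colon Z''\to B$ of $cd$. Then $(h,d)\colon Z\oplus Z''\to Z'$ is a deflation. Its kernel $K$ lies in $\EE$, and $(b,b')$ induces $K\to A$. The morphism $X\to K$ induced by $\binom g0$ kills $f$, and $x$ factors through it.
\end{proof}

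\begin{proposition}\label{approx}
An object $Y$ with $\Ext^1(\XX,Y)=0$ lies in $\XX^\perp$. For every $M\in\GG$ there are exact sequences
\begin{equation}\label{special}
0\to Y_M\to X_M\to M\to0,\qquad0\to M\to Y^M\to X^M\to0
\end{equation}
with $X_M,X^M\in\XX$ and $Y_M,Y^M\in\XX^\perp$. In particular $\XX={}^\perp(\XX^\perp)$, and $Y^M\in\WW_\EE$ if $M\in\XX$.
\end{proposition}
\begin{proof}
Let $i\geq2$ and $X\in\XX$. A class in $\Ext^i(X,Y)$ is killed by some epimorphism onto $X$, whose source we may take in $\XX$. So the class comes from $\Ext^{i-1}(X',Y)$, where the kernel $X'$ lies in $\XX$. Induction gives the first assertion.

By \cite[Theorem 3.2]{El}, a class in a Grothendieck category is covering if it is closed under coproducts and direct limits and consists of direct limits of objects from one of its subsets. Hence $M$ has an $\XX$-cover. It is an epimorphism since $\XX$ is generating, and its kernel lies in $\XX^\perp$ by Wakamatsu's lemma. For the second sequence we use Salce's argument: embed $M$ in an injective object $I$, and let $Y^M$ be the pullback of $I\to I/M\leftarrow X_{I/M}$. It is an extension of $I$ by $Y_{I/M}$.

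The first sequence splits if $M\in{}^\perp(\XX^\perp)$. The last assertion holds because $\XX$ is closed under extensions.
\end{proof}

We call $K$ an \emph{$n$-th $\XX$-syzygy} of $M$ if there is an exact sequence $0\to K\to X_{n-1}\to\cdots\to X_0\to M\to0$ with $X_i\in\XX$.

\begin{lemma}\label{syz}
For $M\in\GG$ and $n\geq0$, the following are equivalent: $M\in\widehat\XX^n$; $\Ext^{>n}(M,\XX^\perp)=0$; every $n$-th $\XX$-syzygy of $M$ lies in $\XX$. If $\fp\GG\subset\widehat\XX^n$, then $\GG=\widehat\XX^n$.
\end{lemma}
\begin{proof}
The equivalence follows from $\XX={}^\perp(\XX^\perp)$ by dimension shifting. Write an arbitrary $M$ as $\varinjlim M_j$ with $M_j\in\fp\GG$. Resolve the $M_j$ functorially by coproducts of objects of $\EE$. The $n$-th syzygies lie in $\XX$, and the direct limit of the truncated resolutions shows that $M\in\widehat\XX^n$.
\end{proof}

\section{Exact categories with local higher kernels}
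\subsection{Cotilting subcategories of Grothendieck categories}
We adapt \cite[Definitions 3.1 and 4.1]{En} to the absence of projectives.

\begin{definition}
Let $\GG$ be a Grothendieck category, and let $\AA$ be $\GG$ or $\fpi\GG$. Let $\WW\subset\AA$ be additive and closed under summands. We form ${}^\perp\WW$ inside $\AA$, with $\Ext$ computed in $\GG$. The subcategory $\XXX_\WW$ consists of the objects $X^0$ which admit exact sequences $0\to X^i\to W^i\to X^{i+1}\to0$ with $W^i\in\WW$ and $X^i\in{}^\perp\WW$ for all $i\geq0$.
\begin{enumerate}
\item $\WW$ is an \emph{$n$-cotilting subcategory} of $\AA$ if $\Ext^{>n}(\AA,\WW)=0$, $\Ext^{>0}(\WW,\WW)=0$, ${}^\perp\WW=\XXX_\WW$, and every object of $\AA$ is a quotient of an object of ${}^\perp\WW$.
\item An $n$-cotilting subcategory $\WW$ of $\GG$ is \emph{finitary} if $\XXX_\WW=\varinjlim(\XXX_\WW\cap\fpi\GG)$.
\end{enumerate}
\end{definition}
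The last condition in (1) is automatic if $\AA$ has enough projectives. So for $\AA=\mod\CC$ this is Enomoto's notion. For any $n$-cotilting subcategory $\WW$ of $\AA$, the category $\XXX_\WW$ is resolving in $\AA$, and
\begin{equation}\label{basic}
\widehat{\XXX_\WW}^n=\AA,\qquad\WW=\XXX_\WW\cap\XXX_\WW^\perp .
\end{equation}
The first equality follows by dimension shifting. The second holds because $0\to X^0\to W^0\to X^1\to0$ splits when $X^0\in\XXX_\WW^\perp$.

\begin{proposition}\label{cotilt}
In the setting of Section 2, we have $\GG=\widehat\XX^n$ if and only if $\WW:=\WW_\EE$ is $n$-cotilting with $\XXX_\WW=\XX$.
\end{proposition}
\begin{proof}
The ``if'' part is \eqref{basic}. Suppose that $\GG=\widehat\XX^n$. Then $\Ext^{>n}(\GG,\WW)=0$ by Lemma \ref{syz}, and $\XX\subset\XXX_\WW\subset{}^\perp\WW$ by Proposition \ref{approx}. For $Y\in\XX^\perp$, iterate the first sequence in \eqref{special}. The middle terms lie in $\WW$, and so does the $n$-th kernel by Lemma \ref{syz}. Thus $\XX^\perp\subset\widehat\WW^n$, and ${}^\perp\WW\subset{}^\perp(\XX^\perp)=\XX$.
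\end{proof}

\subsection{Local higher kernels and the main result}
We recall the terminology of \cite{Ja} and \cite[Definition 4.5]{En}. For $n\geq2$, an \emph{$(n-1)$-kernel} of $X_1\to X_0$ is a complex $0\to Y_n\to\cdots\to Y_2\to X_1\to X_0$ which is exact in $\Mod\EE$. An exact category has \emph{$0$-kernels} if every morphism is a deflation followed by a monomorphism. It has \emph{$(-1)$-kernels} if every morphism is a deflation followed by an inflation. Higher cokernels are defined dually.

\begin{definition}\label{local}
Let $\EE$ be an exact category.
\begin{enumerate}
\item For $n\geq2$, we say that $\EE$ has \emph{local $(n-1)$-kernels} if every complex $X_{n+1}\to\cdots\to X_0$ in $\EE$ admits a morphism of complexes in $\EE$ of the form
\[
\xymatrix@R=1.2em@C=1.6em{
X_{n+1}\ar[r]\ar[d]&X_n\ar[r]\ar[d]&\cdots\ar[r]&X_2\ar[r]\ar[d]&X_1\ar[r]\ar@{=}[d]&X_0\ar@{=}[d]\\
0\ar[r]&Y_n\ar[r]&\cdots\ar[r]&Y_2\ar[r]&X_1\ar[r]&X_0 .}
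\]
No exactness is required of either row.
\item $\EE$ has \emph{local $0$-kernels} if, for every complex $X_2\xrightarrow fX_1\xrightarrow gX_0$, there are a conflation $A\xrightarrow iB\xrightarrow pC$ and morphisms $s\colon X_1\to B$, $r\colon B\to X_1$ with $rs=1$, $psf=0$ and $gri=0$.
\item $\EE$ has \emph{local $(-1)$-kernels} if it has $(-1)$-kernels.
\end{enumerate}
\end{definition}
Conditions (2) and (3) are visibly self-dual. Condition (1) is self-dual by the next result.

\begin{proposition}\label{wgl}
For $n\geq2$, $\EE$ has local $(n-1)$-kernels if and only if $\wdim\EE\leq n$.
\end{proposition}
\begin{proof}
For a morphism $X_1\to X_0$ in $\EE$, choose an exact sequence
\[
F_\bullet\colon\quad0\to F_n\to F_{n-1}\to\cdots\to F_2\to X_1\to X_0
\]
in $\Mod\EE$ in which $F_2,\dots,F_{n-1}$ are coproducts of objects of $\EE$. The weak global dimension can be tested on finitely presented modules. So $\wdim\EE\leq n$ if and only if $F_n$ is flat for every such morphism.

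Suppose that $F_n$ is flat, and let $X_\bullet$ be a complex ending in $X_1\to X_0$. There is a chain map $u\colon X_\bullet\to F_\bullet$ which is the identity in degrees $0$ and $1$. By (F), $u_n$ factors as $X_n\to Y_n\to F_n$, where $Y_n\in\EE$ and the first map kills $X_{n+1}\to X_n$. For $j=n-1,\dots,2$ in turn, choose a finite subsum $Y_j\subset F_j$ containing the images of $X_j$ and $Y_{j+1}$. This gives the required diagram.

Conversely, suppose that $\EE$ has local $(n-1)$-kernels. We check (F) for $F_n$. Let $x\colon X_n\to F_n$ and $f\colon X_{n+1}\to X_n$ satisfy $xf=0$. For $j=n-1,\dots,2$, choose a finite subsum $X_j\subset F_j$ containing the image of $X_{j+1}$. We obtain a complex $X_\bullet$ in $\EE$ and a chain map $u\colon X_\bullet\to F_\bullet$ with $u_n=x$. Take $v\colon X_\bullet\to Y_\bullet$ as in Definition \ref{local}(1), and a chain map $w\colon Y_\bullet\to F_\bullet$ which is the identity in degrees $0$ and $1$.

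The map $u-wv$ vanishes in degree $0$. Its source is a complex of projective modules and its target is exact in positive degrees, so it is null-homotopic. Since $F_{n+1}=0$, we get
\[
x=w_nv_n+hd_n
\]
for some $h\colon X_{n-1}\to F_n$, where $d_n\colon X_n\to X_{n-1}$ is the differential. Thus $x$ factors through $\binom{v_n}{d_n}\colon X_n\to Y_n\oplus X_{n-1}$, and this morphism kills $f$.
\end{proof}

The following is the key step. It compares resolutions in $\Lex\EE$ with resolutions in $\Mod\EE$.

\begin{proposition}\label{key}
In the setting of Section 2, let $n\geq0$. Then $\EE$ has local $(n-1)$-kernels if and only if $\GG=\widehat\XX^n$.
\end{proposition}
\begin{proof}
\emph{The case $n\geq2$.} We use Proposition \ref{wgl}. Suppose that $\wdim\EE\leq n$. Every $M\in\GG$ has a flat resolution of length $n$ in $\Mod\EE$, and it is exact in $\GG$ by (L1).

Conversely, suppose that $\GG=\widehat\XX^n$. Let $F$ be an $\EE$-module, presented by a morphism $P_1\to P_0$ between coproducts of objects of $\EE$. Its kernel $K_2$ is the same in $\GG$ and in $\Mod\EE$. Proposition \ref{approx} gives exact sequences
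\[
0\to K_{j+1}\to X_j\to K_j\to0\qquad(2\leq j<n)
\]
in $\GG$ with $X_j\in\XX$ and $K_{j+1}\in\XX^\perp$. They are exact in $\Mod\EE$ too, because $\Ext^1(\EE,K_{j+1})=0$. The object $K_n$ is an $n$-th $\XX$-syzygy of the cokernel of $P_1\to P_0$ in $\GG$, so it is flat by Lemma \ref{syz}. Hence $F$ has flat dimension at most $n$.

\emph{The case $n=1$.} By Lemma \ref{syz}, $\GG=\widehat\XX^1$ means that $\XX$ is closed under subobjects. Suppose that $\EE$ has local $0$-kernels, and let $N\subset M\in\XX$. Let $x\colon X_1\to N$ and $f\colon X_2\to X_1$ satisfy $xf=0$. As a morphism to $M$, $x$ factors through some $g\colon X_1\to X_0$ with $gf=0$. Choose $i,p,r,s$ as in Definition \ref{local}(2). Then $xri=0$, so $xr=yp$ for some $y\colon C\to N$. Hence $x=y(ps)$ with $psf=0$, and $N$ satisfies (F).

Conversely, suppose that $\XX$ is closed under subobjects, and let $gf=0$. The image $N$ of $g$ in $\GG$ is flat. So the epimorphism $x\colon X_1\to N$ equals $zh$, where $h\colon X_1\to C$ is in $\EE$ and $hf=0$. By (L1) there are a deflation $d\colon C'\defl C$ and $t\colon C'\to X_1$ with $xt=zd$. Put
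\[
B:=X_1\oplus C',\qquad p:=(h,d),\qquad r:=(1,t),\qquad s:=\textstyle\binom10 .
\]
Then $p$ is a deflation; let $i$ be its kernel. We have $rs=1$ and $psf=hf=0$. Finally $xr=zp$, so $gri=0$.

\emph{The case $n=0$.} If $\EE$ has $(-1)$-kernels, then every morphism has the same cokernel in $\EE$ and in $\GG$. So every object of $\GG$ satisfies (F). Conversely, if $\GG=\XX$, then $\EE=\fp\GG$ is closed under cokernels and under kernels of epimorphisms. Hence it contains the kernel, image and cokernel of each of its morphisms.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\EE$ be a skeletally small exact category and $n\geq0$. The following are equivalent.
\begin{enumerate}
\item $\EE$ is idempotent complete and has local $(n-1)$-kernels.
\item $\EE$ is exact equivalent to $\XXX_\WW\cap\fpi\GG$ for a finitary $n$-cotilting subcategory $\WW$ of a Grothendieck category $\GG$.
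\item $\EE^\op$ satisfies {\upshape(1)}.
\end{enumerate}
Any exact equivalence as in {\upshape(2)} extends to an equivalence $\Lex\EE\simeq\GG$ which takes $\WW_\EE$ onto $\WW$. If $n\geq2$, the following are also equivalent to {\upshape(1)}.
\begin{enumerate}[resume]
\item $\EE$ is idempotent complete and $\wdim\EE\leq n$.
\item $\EE$ is idempotent complete and has an additive subcategory $\MM$ with $\wdim\MM\leq n$ such that every object of $\EE$ receives a deflation from an object of $\MM$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): By Propositions \ref{key} and \ref{cotilt}, $\WW:=\WW_\EE$ is $n$-cotilting in $\GG:=\Lex\EE$, and $\XXX_\WW=\varinjlim\EE$. By Proposition \ref{resolving}, $\XXX_\WW\cap\fpi\GG=\EE$. So $\WW$ is finitary.

(2) $\Rightarrow$ (1): We may assume $\EE=\XXX_\WW\cap\fpi\GG$. This subcategory is closed under extensions, summands and kernels of epimorphisms. It generates $\GG$, because $\XXX_\WW=\varinjlim\EE$ does. By Lemma \ref{recog} we may identify $\GG$ with $\Lex\EE$, and then $\XXX_\WW=\XX$. Now \eqref{basic} gives $\GG=\widehat\XX^n$ and $\WW=\WW_\EE$. This proves the uniqueness, and (1) follows from Proposition \ref{key}.

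(1) $\Leftrightarrow$ (3), and (1) $\Leftrightarrow$ (4) for $n\geq2$: These follow from Definition \ref{local} and Proposition \ref{wgl}.

(4) $\Rightarrow$ (5): Take $\MM=\EE$.

(5) $\Rightarrow$ (1): The category $\MM$ generates $\GG:=\Lex\EE$. The Gabriel--Popescu theorem gives an exact, essentially surjective functor $\Mod\MM\to\GG$ which preserves colimits and is the identity on $\MM$. It sends flat modules into $\XX$. So $\GG=\widehat\XX^n$, and Proposition \ref{key} applies.
\end{proof}

Condition (5) extends the condition on a subcategory $\MM$ in \cite[Theorem 4.11(3)]{En}. Next we measure the difference between local and ordinary higher kernels.

\begin{corollary}\label{weak}
Let $\EE$ be idempotent complete and $n\geq0$. Then $\EE$ has $(n-1)$-kernels if and only if it has local $(n-1)$-kernels and weak kernels. It has $(n-1)$-cokernels if and only if it has local $(n-1)$-kernels and weak cokernels.
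\end{corollary}
\begin{proof}
By self-duality it suffices to treat kernels. The case $n=0$ is clear.

Let $n\geq2$. An $(n-1)$-kernel provides a weak kernel and all the diagrams in Definition \ref{local}(1). Conversely, weak kernels allow us to choose $F_2,\dots,F_{n-1}\in\EE$ in the proof of Proposition \ref{wgl}, and $F_n$ is then finitely presented. As $F_n$ is flat, it lies in $\EE$.

Let $n=1$. If $g$ is a deflation $p$ followed by a monomorphism, then the kernel of $p$ is a kernel of $g$, and we may take $r=s=1$ in Definition \ref{local}(2). Conversely, let $f$ be a weak kernel of $g$. The image of $g$ in $\Lex\EE$ is the cokernel of $f$, so it is finitely presented. It is flat by Proposition \ref{key}. So it lies in $\EE$ and gives the required factorization.
\end{proof}

\begin{corollary}\label{abelian}
Let $\EE$ be a resolving subcategory of a skeletally small abelian category $\AA$. Then $\widehat\EE^n=\AA$ if and only if $\EE$ has local $(n-1)$-kernels. In particular, the following hold.
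\begin{enumerate}
\item For $n\geq2$, we have $\widehat\EE^n=\AA$ if and only if $\wdim\EE\leq n$.
\item If the exact category $\EE$ is also coresolving in a skeletally small abelian category $\BB$, then $\widehat\EE^n=\AA$ if and only if every object of $\BB$ has an $\EE$-coresolution of length at most $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{recog}, $\Lex\EE$ is the ind-completion of $\AA$, so its finitely presented objects form $\AA$. A syzygy in $\AA$ lies in $\XX$ if and only if it lies in $\EE$. Now apply Lemma \ref{syz} and Proposition \ref{key}, followed by Theorem \ref{main}.
\end{proof}

\begin{remark}
The word ``finitary'' cannot be deleted from Theorem \ref{main}. If a ring $\Lambda$ is not right coherent, then the injective modules form a $0$-cotilting subcategory of $\Mod\Lambda$, but $\mod\Lambda$ does not have $(-1)$-kernels. For $\Mod\CC$ with $\CC$ having weak kernels, the existence statement does not need the word; see Corollary \ref{proj}.
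\end{remark}

\section{Projectives, injectives and cotilting objects}
In this section \emph{$\EE$ is idempotent complete, and $\GG$, $\XX$ and $\WW:=\WW_\EE$ are as in Section 2}.

Following Rump \cite[Definition 3]{Ru2}, we call $g\colon Y\to Z$ an \emph{$\Ext$-cokernel} of $f\colon X\to Y$ if $gf=0$ and, for every $h\colon Y\to T$ with $hf=0$, there is an inflation $i\colon T\infl T'$ such that $ih$ factors through $g$. \emph{$\Ext$-kernels} are defined dually. A weak cokernel is an $\Ext$-cokernel. The following proposition needs no bound on dimensions.

\begin{proposition}\label{chase}
The following are equivalent.
\begin{enumerate}
\item $\EE$ has $\Ext$-cokernels.
\item $\WW$ is closed under products in $\GG$.
\item $\WW=\Prod U$ for some $U\in\GG$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) $\Rightarrow$ (2): Let $g$ be an $\Ext$-cokernel of $f\colon X\to Y$. Let $y\colon Y\to W$ satisfy $yf=0$, where $W\in\WW$. By (F), $y=th$ with $h\colon Y\to T$ in $\EE$ and $hf=0$. Choose an inflation $i$ such that $ih$ factors through $g$. Since $t$ extends along $i$, the morphism $y$ factors through $g$. This factorization property passes to products, so every product $\prod W_\lambda$ of objects of $\WW$ satisfies (F).

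In any abelian category with products, $\Ext^1(M,\prod W_\lambda)\to\prod\Ext^1(M,W_\lambda)$ is injective. So $\prod W_\lambda\in\XX^\perp$ by Proposition \ref{approx}.

(2) $\Rightarrow$ (1): Given $f\colon X\to Y$, let $h_\lambda\colon Y\to T_\lambda$ run through the morphisms in a skeleton of $\EE$ which kill $f$. Choose exact sequences $0\to T_\lambda\to W_\lambda\to C_\lambda\to0$ with $W_\lambda\in\WW$ and $C_\lambda\in\XX$. Since $\prod W_\lambda$ is flat, the induced morphism $Y\to\prod W_\lambda$ factors through some $g\colon Y\to Z$ in $\EE$ with $gf=0$.

Fix $\lambda$, and write $C_\lambda$ as a direct limit of objects of $\EE$. Pulling back presents $T_\lambda\to W_\lambda$ as a direct limit of inflations $i_j\colon T_\lambda\infl T'_j$ in $\EE$. As $Y$ and $Z$ are finitely presented, $i_jh_\lambda$ factors through $g$ for some $j$. So $g$ is an $\Ext$-cokernel.

(2) $\Rightarrow$ (3): Let $W\in\WW$ and let $I$ be a set. The quotient $W^I/W^{(I)}$ is a direct limit of products of copies of $W$, so it lies in $\XX$. Hence the summation map $W^{(I)}\to W$ extends to $W^I$. By \cite[(3.5)]{CB}, $W$ is a pure-injective $\EE$-module.

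By \cite[(3.3), (3.5)]{CB}, there is a fully faithful, product-preserving functor from $\Mod\EE$ to a Grothendieck category which sends pure-injectives to injectives. So we may regard $\WW$ as a class of injective objects, closed under products and summands, in a Grothendieck category with a generator $G$. For each quotient of $G$ which embeds in an object of $\WW$, choose one such object. Let $U$ be their product.

For $W\in\WW$, let $N$ be the kernel of $W\to U^{\Hom(W,U)}$. If $N\neq0$, then $N$ contains a nonzero quotient of $G$. This quotient embeds in $U$, and the embedding extends to $W$, which is a contradiction. So $N=0$ and $W\in\Prod U$.

(3) $\Rightarrow$ (2) is clear.
\end{proof}

\begin{theorem}\label{dict}
Suppose that $\EE$ has local $(n-1)$-kernels. Then the following hold.
\begin{enumerate}
\item $\EE$ has enough projectives if and only if $\GG\simeq\Mod\CC$ for some $\CC$. One can take for $\CC$ the category of projectives of $\EE$.
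\item $\EE$ has enough injectives if and only if $\EE=\XXX_\VV$ for an $n$-cotilting subcategory $\VV$ of $\fpi\GG$. One can take for $\VV$ the category of injectives of $\EE$.
\item $\EE$ has $\Ext$-kernels if and only if $\GG$ is locally coherent.
\item $\EE$ has $\Ext$-cokernels if and only if $\WW=\Prod U$ for an object $U$.
\item $\EE$ has $(n-1)$-cokernels if and only if $\XXX_\WW$ is closed under products.
\end{enumerate}
If $n\leq2$, or if $\EE$ has enough projectives, the conditions in {\upshape(4)} and {\upshape(5)} are equivalent.
\end{theorem}
\begin{proof}
(1): By (L1), projectives of $\EE$ are projective in $\GG$. If there are enough of them, they form a generating family $\PP$ of finitely generated projectives, so $\GG\simeq\Mod\PP$. Conversely, a finitely generated projective object of $\GG$ is a summand of an object of $\EE$, so it lies in $\EE$. If such objects generate $\GG$, then $\EE$ has enough projectives by (L2).

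(2): The ``if'' part follows from the definition of $\XXX_\VV$. Suppose that $\EE$ has enough injectives $\VV$. They are exact objects in the sense of the proof of Proposition \ref{resolving}. So $\Ext^{>0}(\EE,\VV)=0$ and $\EE\subset\XXX_\VV$. Every $M\in\fpi\GG$ has a resolution by objects of $\EE$ with syzygies in $\fpi\GG$. The $n$-th syzygy lies in $\XX\cap\fp\GG=\EE$. Hence $\Ext^{>n}(M,\VV)=0$.

It remains to prove that $M\in{}^\perp\VV$ implies $M\in\EE$. We use induction on the length of an $\EE$-resolution. Thus we may assume that there is an exact sequence $0\to K\to X\to M\to0$ with $K,X\in\EE$. Push it out along an inflation $K\infl V$ in $\EE$ with $V\in\VV$. The new middle term is an extension of $V/K$ by $X$, so it lies in $\EE$. The new sequence splits, so $M\in\EE$.

(3): By (L1), a morphism of $\EE$ has an $\Ext$-kernel if and only if its kernel in $\GG$ is finitely generated. This holds for all morphisms if and only if the generators $\EE$ are coherent objects of $\GG$.

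(4): This is Proposition \ref{chase}.

(5): Flat $\EE$-modules are closed under products if and only if $\EE$ has weak cokernels \cite[(2.1)]{CB}. Since $\XXX_\WW=\XX$, the claim follows from Corollary \ref{weak}.

Finally, suppose that $\WW$ is closed under products, and let $X_\lambda\in\XX$. Choose exact sequences $0\to X_\lambda\to W^0_\lambda\to\cdots\to W_\lambda^{n-1}$ with $W^i_\lambda\in\WW$. Their product is exact if $n\leq2$ or if $\GG$ is a module category. Then $\prod X_\lambda$ is an $n$-th $\XX$-syzygy, so it lies in $\XX$. The opposite implication is clear.
\end{proof}

By (1)--(3), a category satisfying (E1) has $\GG=\Mod\PP$, where $\PP$ has weak kernels, and it equals $\XXX_\II$ for its injectives $\II\subset\mod\PP$. This is (E2). If we only give up the injectives, we obtain the following statement, in which finitary subcategories do not appear.

\begin{corollary}\label{proj}
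For a skeletally small exact category $\EE$ and $n\geq0$, the following are equivalent.
\begin{enumerate}
\item $\EE$ is idempotent complete, has local $(n-1)$-kernels and enough projectives, and its category of projectives has weak kernels.
\item $\EE$ is exact equivalent to $\XXX_\WW\cap\mod\CC$, where $\CC$ has weak kernels and $\WW$ is an $n$-cotilting subcategory of $\Mod\CC$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (2): Combine Theorems \ref{main} and \ref{dict}(1).

(2) $\Rightarrow$ (1): The category $\XXX_\WW\cap\mod\CC$ is resolving in the abelian category $\mod\CC$ and contains all $n$-th syzygies. Apply Corollary \ref{abelian}.
\end{proof}

\begin{example}\label{vect}
Let $\EE$ be the category of vector bundles on $\mathbb P^d$ over a field, with $d\geq3$. It is resolving in the category of coherent sheaves, and all resolutions can be stopped at length $d$. So $\EE$ has local $(d-1)$-kernels by Corollary \ref{abelian}, and $\GG$ is the category of quasi-coherent sheaves. By Theorem \ref{dict}(3) and the duality $\EE\simeq\EE^\op$, the category $\EE$ has $\Ext$-cokernels. Hence $\WW=\Prod U$. By Serre duality, $\Ext^d(V,\mathcal O(-a))\neq0$ for a bundle $V\neq0$ and $a\gg0$. So $\EE$ has no nonzero projectives, and by duality no nonzero injectives.

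We check that $\EE$ has no weak kernels, and hence no weak cokernels. The kernel $F$ of $(x_0,x_1,x_2)\colon\mathcal O(-1)^3\to\mathcal O$ has local projective dimension at most one, and it is not locally free. A weak kernel would give an exact sequence $0\to V_1\to V_0\to F\to0$ with $V_i\in\EE$ such that every morphism from a bundle to $F$ lifts to $V_0$. Choose $a>0$ with $\Hom(V_1(a),V_1)=0$. Push the sequence out along the subbundle inclusion $V_1\to V_1(a)^r$ given by generating sections of $\mathcal O(a)$. The new middle term $V$ is a bundle. A lift $V\to V_0$ vanishes on $V_1(a)^r$, so it gives a section $F\to V_0$. Then $F$ is locally free, a contradiction.
\end{example}

\section{Applications to cotilting modules}
In this section \emph{$\CC$ is a skeletally small additive category}. A ring is covered by taking its finitely generated projective modules. We call $U\in\Mod\CC$ an \emph{$n$-cotilting module} if $\Prod U$ is an $n$-cotilting subcategory of $\Mod\CC$, and \emph{finitary} if this subcategory is finitary. For rings, the first notion is the usual one \cite{AC,Ba}. Two cotilting modules $U$ and $U'$ are \emph{equivalent} if $\Prod U=\Prod U'$.

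\subsection{Elementary cotilting modules}
A pure-injective module $U$ is an \emph{elementary cogenerator} if the class $\ZZ_U$ of pure submodules of products of copies of $U$ is closed under direct limits. In this case $\ZZ_U$ is definable, so it is also closed under pure quotients \cite[Section 3.4]{Pr}.

We shall use Lenzing's criterion \cite[(4.1)]{CB}. For an additive category $\EE$ of finitely presented modules, $M$ lies in $\varinjlim\EE$ if and only if every morphism from a finitely presented module to $M$ factors through an object of $\EE$. Moreover $\varinjlim\EE$ is closed under direct limits.

\begin{theorem}\label{elem}
Let $n\geq0$.
\begin{enumerate}
\item An $n$-cotilting $\CC$-module $U$ is finitary if and only if it is an elementary cogenerator.
\item The map $U\mapsto{}^\perp U\cap\mod\CC$ is a bijection from equivalence classes of such modules to resolving subcategories of $\mod\CC$ with $(n-1)$-cokernels.
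\end{enumerate}
\end{theorem}

The main work is the following lemma. We write $\mathsf D$ for the derived category of $\Mod\CC$.

\begin{lemma}\label{envelope}
Let $U$ be an $n$-cotilting module which is an elementary cogenerator, and put $\XX:={}^\perp U$. Then $\XX$ is closed under direct limits. For every finitely presented module $F$, there is a morphism $F\to E$ with $E\in\XX\cap\mod\CC$ through which all morphisms from $F$ to $\XX$ factor.
\end{lemma}
\begin{proof}
Since $U$ has injective dimension at most $n$, we have the following.
\begin{enumerate}
\item[$(*)$] If $0\to M\to X^0\to X^1\to\cdots$ is exact with all $X^i\in\XX$, then $M\in\XX$.
\end{enumerate}
For any $M$, the canonical map $M\to V_M:=U^{\Hom(M,U)}$ is a functorial left $\Prod U$-approximation. For $M\in\XX$ it gives an exact sequence
\begin{equation}\label{can}
0\to M\to V_M\to M'\to0\qquad\text{with }M'\in\XX .
\end{equation}
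For $M\in\ZZ_U$ the map $M\to V_M$ is a pure monomorphism with cokernel in $\ZZ_U$. So $\ZZ_U\subset\XX$ by $(*)$. By iterating \eqref{can}, we see that a direct limit of modules in $\XX$ has a coresolution by modules in $\ZZ_U$. So it lies in $\XX$ by $(*)$.

\emph{Step 1: A bounded complex attached to $F$.} Taking left $\Prod U$-approximations of $F$ and of the successive cokernels, we get a complex $F\to V^0\to V^1\to\cdots$ in which $V^i\in\Prod U$, such that
\[
\cdots\to\Hom(V^1,V)\to\Hom(V^0,V)\to\Hom(F,V)\to0
\]
is exact for all $V\in\Prod U$.

Let $Q$ be an injective cogenerator of $\Mod\CC$. By \eqref{basic} and Auslander--Buchweitz approximation \cite[Theorem 1.1]{AB}, there is an epimorphism $X\to Q$ with $X\in\XX$ whose kernel lies in $\widehat{\Prod U}{}^{\,n-1}$ (it is zero if $n=0$). Then $X\in\XX\cap\XX^\perp=\Prod U$. So $Q$ has a $\Prod U$-resolution of length $n$, and this resolution stays exact under each $\Hom(V^i,-)$. Dimension shifting shows that $\Hom(V^\bullet,Q)$ is exact in homological degrees greater than $n$. Hence $H^i(V^\bullet)=0$ for $i>n$. By $(*)$, $K^i:=\Ker(V^i\to V^{i+1})$ lies in $\XX$ for $i\geq n$. Put
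\[
Y:=(V^0\to\cdots\to V^n\to K^{n+1}),
\]
with $V^0$ in degree $0$, and $T^i(M):=\Hom_{\mathsf D}(Y,M[i])$. The morphism $F\to Y$ induces $T^0\to\Hom(F,-)$.

The complex $V^\bullet/Y$ is acyclic with cycles in $\XX$, and $Y$ is a bounded complex in $\XX$. Therefore, for $V\in\Prod U$,
\begin{equation}\label{onV}
T^i(V)=H^i\Hom(Y,V)=H^i\Hom(V^\bullet,V)=\begin{cases}\Hom(F,V)&i=0,\\0&i\neq0.\end{cases}
\end{equation}

\emph{Step 2: The functors $T^i$ on $\XX$.} Let $M\in\XX$. By \eqref{can} and \eqref{onV}, $T^i(M)\cong T^{i-1}(M')$ for $i<0$. As $T^i=0$ for $i<-n-1$, it follows that $T^i(M)=0$ for all $i<0$. Thus $T^0$ is left exact on $\XX$. Applying \eqref{can} twice, we see that $T^0(M)\to\Hom(F,M)$ is an isomorphism. Moreover
\begin{equation}\label{shift}
T^1(M)\cong\Coker\bigl(\Hom(F,V_M)\to\Hom(F,M')\bigr),\qquad T^{i+1}(M)\cong T^i(M')\quad(i\geq1).
\end{equation}
For $M\in\ZZ_U$ the sequence \eqref{can} is pure and $M'\in\ZZ_U$. So $T^i(\ZZ_U)=0$ for $i>0$. Consequently \eqref{shift} holds for every exact sequence in $\XX$ whose middle term lies in $\ZZ_U$.

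\emph{Step 3: Each $T^i$ preserves direct limits.} Consider first a direct system in $\XX$. The claim for $i\leq0$ follows from Step 2. The direct limit of the sequences \eqref{can} is an exact sequence in $\XX$ with middle term in $\ZZ_U$. So \eqref{shift} and induction give the claim for $i>0$.

For a direct system in $\widehat\XX^r$ with $r>0$, choose functorial epimorphisms from projective modules. Their kernels form a direct system in $\widehat\XX^{r-1}$, because $\widehat\XX^r$ is defined by the vanishing of $\Ext^{>r}(-,U)$. Induction on $r$ and the five lemma prove the claim, since $\widehat\XX^n=\Mod\CC$.

\emph{Step 4: The module $E$.} We use the standard finiteness argument, cf.\ \cite{Br}. Suppose that $C\in\mathsf D$ has no cohomology above degree $t$, and that all functors $\Hom_{\mathsf D}(C,-[i])$ preserve direct limits of modules. Then $\Hom(H^tC,-)\cong\Hom_{\mathsf D}(C,-[-t])$, so $H^tC$ is finitely presented. Choose a finitely generated projective $P^t$ and a morphism $P^t[-t]\to C$ which is surjective on $H^t$. Its cone satisfies the same hypotheses with $t-1$ in place of $t$.

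Starting from $Y$ and iterating, we find that $Y$ is isomorphic in $\mathsf D$ to a bounded above complex $P^\bullet$ of finitely generated projective modules. Since $H^{<0}(Y)=0$, the module $E:=\Coker(P^{-1}\to P^0)$ lies in $\mod\CC$. There is a triangle $P^{>0}\to Y\to E\to P^{>0}[1]$.

For any module $M$ and any $i\geq0$ we have $\Hom_{\mathsf D}(P^{>0},M[i])=0$. So $\Ext^i(E,M)\cong T^i(M)$ for $i>0$, and $\Hom(E,M)\to T^0(M)$ is surjective. Now \eqref{onV} gives $E\in\XX$, and Step 2 shows that $F\to Y\to E$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elem}]
(1): Put $\XX:={}^\perp U$ and $\EE:=\XX\cap\mod\CC$. If $U$ is an elementary cogenerator, then $\XX=\varinjlim\EE$ by Lemma \ref{envelope} and Lenzing's criterion.

Conversely, suppose that $\XX=\varinjlim\EE$. Then $U^I/U^{(I)}\in\XX$, so $U$ is pure-injective as in the proof of Proposition \ref{chase}. It suffices to prove
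\[
\ZZ_U=\{M\in\XX\mid\Ext^1(\EE,M)=0\},
\]
because the right-hand side is closed under direct limits.

Let $M$ belong to the right-hand side, and consider \eqref{can}. A morphism from a finitely presented module to $M'$ factors through $\EE$, so it lifts to $V_M$. Hence the sequence is pure and $M\in\ZZ_U$.

Let $M$ be a pure submodule of $V\in\Prod U$. Lenzing's criterion gives $V/M\in\XX$, so $M\in\XX$. By purity, $\Ext^1(E,M)$ embeds in $\Ext^1(E,V)=0$ for $E\in\EE$.

(2): For finitary $U$, the resolving subcategory ${}^\perp U\cap\mod\CC$ has $(n-1)$-cokernels and determines $\Prod U$, by Theorems \ref{main} and \ref{dict}. Conversely, let $\EE\subset\mod\CC$ be resolving with $(n-1)$-cokernels. Lemma \ref{recog} gives $\Lex\EE\simeq\Mod\CC$. By Corollary \ref{weak} and Theorems \ref{main} and \ref{dict}, we have $\WW_\EE=\Prod U$ for a finitary $n$-cotilting module $U$ with ${}^\perp U\cap\mod\CC=\EE$.
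\end{proof}

\subsection{An exact category which comes from no cotilting module}
Let $k$ be a field and $H$ the Kronecker algebra. For a finite-dimensional $H$-module $V=(V_1\rightrightarrows V_2)$, put $\delta(V):=\dim V_2-\dim V_1$. Let $\FF$ consist of the modules all of whose submodules have $\delta\geq0$. Let $\RR:=\{V\in\FF\mid\delta(V)=0\}$; these are the regular modules. The class $\FF$ contains $H$ and is closed under submodules and extensions. Both classes are closed under summands, and $\RR$ is closed under extensions. Additivity of $\delta$ gives the following.
\begin{enumerate}
\item[$(\dagger)$] A morphism from a module in $\RR$ to a module in $\FF$ has its kernel in $\RR$ and its cokernel in $\FF$.
\end{enumerate}
Indeed, the kernel and the image both have $\delta\geq0$, and the two values add up to $0$.

Let $\Lambda$ be the algebra of triangular $2\times2$ matrices over $H$, so $\dim\Lambda=12$. A $\Lambda$-module $M$ is a morphism of $H$-modules. Write $K_M$ for its kernel and $C_M$ for its cokernel.

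\begin{theorem}\label{counter}
The subcategory
\[
\EE:=\{M\in\mod\Lambda\mid K_M\in\RR,\ C_M\in\FF\}
\]
is resolving and closed under kernels. In particular it has $(n-1)$-kernels for every $n\geq2$. It is not exact equivalent to ${}^\perp U\cap\mod\Gamma$ for any ring $\Gamma$ and any cotilting $\Gamma$-module $U$, of any finite injective dimension.
\end{theorem}
\begin{proof}
The projective $\Lambda$-modules are sums of modules $(0\to P)$ and $(P=P)$ with $P$ projective over $H$. So $\EE$ contains them, and it is closed under summands. An exact sequence $0\to L\to M\to N\to0$ gives an exact sequence
\[
0\to K_L\to K_M\to K_N\to C_L\to C_M\to C_N\to0 .
\]
If $L,N\in\EE$, then $(\dagger)$ applied to $K_N\to C_L$ gives $M\in\EE$. If $M\in\EE$ and $N$ is a submodule of an object of $\EE$, then $K_N\in\FF$. So $(\dagger)$ applied to $K_M\to K_N$ gives $L\in\EE$. This proves the first assertion.

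An exact equivalence with ${}^\perp U\cap\mod\Gamma$ identifies the projective objects. It therefore induces a Morita equivalence between $\Lambda$ and $\Gamma$ compatible with the embeddings into modules. So it suffices to rule out the equality $\EE={}^\perp U\cap\mod\Lambda$ for a cotilting $\Lambda$-module $U$.

Suppose that it holds. The class ${}^\perp U$ is resolving, and it is closed under products and direct limits \cite{Ba,St}. Hence
\[
\DD:=\{V\in\Mod H\mid(V\to0)\in{}^\perp U\}
\]
is closed under products, direct limits, summands and kernels of epimorphisms. Also $\DD\cap\mod H=\RR$.

For a $k[t]$-module $S$, let $[S]$ be the $H$-module $(S\rightrightarrows S)$ with maps $1$ and $t$. Then $[k[t]/\mathfrak m]\in\RR$ for every maximal ideal $\mathfrak m$. The module $\prod_{\mathfrak m}k[t]/\mathfrak m\big/\bigoplus_{\mathfrak m}k[t]/\mathfrak m$ is a nonzero $k(t)$-vector space, and it is a direct limit of products of modules $k[t]/\mathfrak m$. So $G:=[k(t)]$ lies in $\DD$.

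Let $P:=(0\rightrightarrows k)\subset G$. No nonzero finite-dimensional subspace of $k(t)$ is stable under $t$. Hence every nonzero finite-dimensional submodule of $G$ has $\delta\geq1$. The module $G$ is the directed union of the submodules
\[
N_{q,m}:=\bigl(\{a/q\mid\deg a<\deg q+m\}\rightrightarrows\{a/q\mid\deg a\leq\deg q+m\}\bigr),
\]
where $a\in k[t]$, $0\neq q\in k[t]$ and $m\geq0$. Each of them contains $P$ and has $\delta=1$. Since $\delta(P)=1$, it follows that $N_{q,m}/P\in\RR$. Thus $G/P\in\DD$, and so $P\in\DD$. But $P\notin\RR$, a contradiction.
\end{proof}

By Theorem \ref{main}, this category is nevertheless equal to $\XXX_\WW\cap\mod\Lambda$ for a finitary $2$-cotilting subcategory $\WW$ of $\Mod\Lambda$. By Theorem \ref{dict}, it has no weak cokernels.

\end{document}
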